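\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\parskip=\medskipamount
\newcommand{\Ric}{\mathrm{Ric}\,}
\newcommand{\C}{\mathbb C}

\begin{document}
\title{Negatively curved K\"ahler--Einstein metrics without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS subject classification: 32Q20, 53C55, 32Q05}

\begin{abstract}
We give a short proof of the theorem of Guenancia and Hamenst\"adt that in each dimension $n\ge 2$, some compact K\"ahler--Einstein manifold of negative sectional curvature is not a ball quotient. Their gluing construction is replaced by a comparison of volume forms.
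\end{abstract}

\maketitle

\section{Introduction}

By the work of Aubin \cite{Au78} and Yau \cite{Yau78}, a compact complex manifold with ample canonical bundle carries a K\"ahler--Einstein metric of negative Ricci curvature, unique up to scale. The existence proof says nothing about the sign of its sectional curvature. For quotients of the unit ball $B\subset\C^n$ the metric is complex hyperbolic, so the sign is negative. Negatively curved compact K\"ahler manifolds which are not covered by the ball were found by Mostow and Siu \cite{MS80} in dimension two, by Deraux \cite{De05} in dimension three, and by Stover and Toledo \cite{ST22}, using metrics of Zheng \cite{Zh96}, in all dimensions. These constructions do not address the Einstein condition.

That the two properties can be achieved together is a theorem of Guenancia and Hamenst\"adt \cite{GH25}. The purpose of this article is to give a simpler proof of it.

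\begin{theo}
Let $n\ge 2$. There is a compact K\"ahler--Einstein manifold of complex dimension $n$ which has negative sectional curvature and whose universal cover is not biholomorphic to $B$.
\end{theo}

The refinements stated in \cite{GH25} follow as well. They concern the range of the curvature, the existence of infinitely many distinct universal covers, and very strong negativity in the sense of Siu. We derive them at the end of the article.

\noindent
{\bf Relation to earlier work.}
The manifolds and the local model are those of \cite{GH25}: Stover--Toledo covers branched along a divisor with a large collar, and the K\"ahler--Einstein metric of a Thullen domain. In \cite{GH25}, following the scheme introduced by Fine and Premoselli \cite{FP20} for real hyperbolic manifolds, the model is shown to approach the complex hyperbolic metric with all derivatives, the two are glued, and the result is deformed to an Einstein metric. Lafont and Minemyer \cite{LM25} wrote the model explicitly, which shortens the first of these steps, and kept the gluing.

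Our observation is that no approximate solution is needed. The K\"ahler--Einstein metric of the cover can be compared directly with the two models, and it suffices to compare volume forms. Thus the proof involves no cut-off function, no asymptotics for derivatives, and no existence theory for complete or conical metrics. The subgroup separability argument of \cite{GH25} is also replaced, by a norm estimate of a kind familiar for arithmetic hyperbolic manifolds, cf.\ \cite{Mi76}.

The individual tools are known. The model is an instance of Calabi's ansatz \cite{Ca79}. Its curvature was computed by Bland \cite{Bl86}, see also \cite{LM25,HCWZ26}, and we include a short derivation in which these formulas are regrouped. The volume comparison is Ahlfors' proof of the Schwarz lemma \cite{Ah38}. The use of Savin's theorem \cite{Sa07} to pass from potentials to metrics is borrowed from the study of Calabi--Yau degenerations \cite{Li20}, and the final division into two cases is as in \cite{GH25}. Like \cite{GH25}, we quote the existence of the branched covers from \cite{ST22}. No result of \cite{GH25} is used.

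\noindent
{\bf Strategy of proof.}
Fix an integer $d\ge 2$. The choice $d=2$ is enough for the theorem.

\emph{Step 1. The model.}
We write down a K\"ahler--Einstein metric on the $d$-fold cover of $B$ branched along a hyperplane. At each point, its curvature tensor is a convex combination of those of the ball and of a product of two balls. This makes negativity evident.

\emph{Step 2. The manifolds.}
We produce $d$-fold covers $X$ of compact ball quotients, branched along totally geodesic divisors with arbitrarily large collars.

\emph{Step 3. Volume forms.}
Far from the branch locus, the Schwarz lemma squeezes the K\"ahler--Einstein volume form of $X$ against the complex hyperbolic one. The maximum principle then carries this estimate into the collar, with the model in place of the ball.

\emph{Step 4. Curvature.}
The logarithm of the ratio of two K\"ahler--Einstein volume forms is a potential for the difference of the metrics. By interior regularity, Step 3 therefore controls the curvature.

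\section{The model metric on a Thullen domain}\label{sec:model}

We put $dd^c=\frac i2\partial\bar\partial$ and write K\"ahler forms as $\omega=\frac i2\sum g_{j\bar k}\,dz_j\wedge d\bar z_k$. From now on, \emph{K\"ahler--Einstein} means $\Ric\omega=-2(n+1)\omega$, that is,
\begin{equation}\label{KE}
dd^c\log\det(g_{j\bar k})=(n+1)\,\omega .
\end{equation}
The complex hyperbolic metric $\omega_B=-dd^c\log(1-|z|^2)$ is K\"ahler--Einstein, with sectional curvatures in $[-4,-1]$. Its ball of radius $\ell$ about the origin is $B(\ell)=\{|z|<\tanh \ell\}$.

Write $z=(z_1,z')$, and let $r$ be the distance to the hyperplane $B_0=\{z_1=0\}\subset B$. The stabilizer $G$ of $B_0$ in $\mathrm{Aut}(B)$ can move any point to $(\tanh r,0)$, and
\[
t:=\log\tanh^2 r=\log|z_1|^2-\log(1-|z'|^2).
\]

\subsection{A segment of curvature tensors}
For $\theta\in[0,1]$, let $T_\theta$ be the K\"ahler curvature tensor on $\C^n$ with components
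\begin{equation}\label{T}
\begin{gathered}
T_{1\bar11\bar1}=-\big(2+(n-1)\theta\big),\qquad
T_{1\bar1j\bar k}=-(1-\theta)\,\delta_{jk},\\
T_{i\bar jk\bar l}=-\Big(1+\frac\theta n\Big)(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})
\qquad (i,j,k,l\ge2).
\end{gathered}
\end{equation}
All components not obtained from these by symmetry are zero. Then $T_0$ is the curvature tensor of $\omega_B$, $T_1$ is that of the K\"ahler--Einstein metric on the product of a disk and an $(n-1)$-ball, and
\[
T_\theta=(1-\theta)\,T_0+\theta\, T_1 .
\]
In particular, $T_\theta$ satisfies the Einstein condition. The sectional curvatures of $T_1$ lie in $[-2(n+1),0]$. Both $T_0$ and $T_1$ attain their maximum on the real span of $e_1,e_2$ and their minimum on $\C e_1$. Hence the sectional curvature $K$ of $T_\theta$ satisfies
\begin{equation}\label{range}
\max K=-(1-\theta),\qquad \min K=-4-2(n-1)\theta .
\end{equation}

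\subsection{The metric}
Let $\Phi(w,z')=(w^d,z')$ and consider the Thullen domain
\[
\Omega=\Phi^{-1}(B)=\{|w|^{2d}+|z'|^2<1\}.
\]
We regard $r$ and $t$ as functions on $\Omega$ by composing with $\Phi$, and we set
\[
\kappa_d=\frac{n+1}{nd+1}\in(0,1).
\]

\begin{proposition}\label{model}
There is a smooth function $P$ on $(-\infty,0)$ such that $dd^cP(t)$ extends from $\{w\ne0\}$ to a K\"ahler--Einstein metric $\omega_d$ on $\Omega$ with the following properties.
\begin{enumerate}
\item At each point, the curvature tensor of $\omega_d$ equals $T_{\theta(r)}$ in some unitary frame. Here $\theta$ is a continuous decreasing function on $[0,\infty)$, with $\theta(0)=1-\kappa_d$ and $\theta(r)\to0$ as $r\to\infty$.
\item The ratio $\omega_d^n/\Phi^*\omega_B^n$ is a function $V(r)$ of $r>0$, and $V(r)\to1$ as $r\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The potential.} Put
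\[
a=\frac{n+1/d}{n+1},\qquad c=a^n(1-a),\qquad \varphi(x)=x^2-x+c\,x^{1-n}.
\]
The polynomial $x^{n-1}\varphi(x)$ vanishes at $a$ and has derivative $x^{n-1}((n+1)x-n)$. So $\varphi>0$ on $(a,\infty)$ and $\varphi'(a)=1/d$. The relation
\begin{equation}\label{tx}
t=-\int_x^\infty\frac{d\xi}{\varphi(\xi)}
\end{equation}
therefore defines an increasing diffeomorphism $t\mapsto x(t)$ from $(-\infty,0)$ onto $(a,\infty)$. It satisfies $dx/dt=\varphi(x)$, and $x\sim1/|t|$ as $t\to0$. Let $P$ be a primitive of $x(t)$. Note that for $d=1$, the same recipe gives $x=1/(1-e^t)$ and $dd^cP(t)=\omega_B$.

\emph{Curvature.} Since $\Phi$ is \'etale on $\{w\neq0\}$, we may work on $B\setminus B_0$. There $dd^cP(t)$ is $G$-invariant, so it suffices to compute at $z'=0$. We use the coordinates $(\log z_1,z')$ and put $\tau=\log|z_1|^2$. Since $t=\tau+|z'|^2+\frac12|z'|^4+O(|z'|^6)$, we have
\[
P(t)=P(\tau)+x\,|z'|^2+\tfrac12(x+\varphi)\,|z'|^4+O(|z'|^6),
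\]
where now $x=x(\tau)$ and $\varphi=\varphi(x)$. On functions of $x$, both $\partial_1$ and $\partial_{\bar1}$ act as $\varphi\,\frac{d}{dx}$. At $z'=0$ we read off
\[
(g_{j\bar k})=\mathrm{diag}(\varphi,x,\dots,x)>0,
\]
and the only nonzero holomorphic first derivatives of the metric are $\partial_1g_{1\bar1}=\varphi\varphi'$ and $\partial_1g_{j\bar j}=\partial_jg_{1\bar j}=\varphi$ for $j\ge2$. The formula
$R_{i\bar jk\bar l}=-\partial_k\partial_{\bar l}g_{i\bar j}+g^{p\bar q}\,\partial_kg_{i\bar q}\,\partial_{\bar l}g_{p\bar j}$
yields, for $i,j,k,l\ge2$,
\begin{gather*}
R_{1\bar11\bar1}=-\varphi^2\varphi'',\qquad
R_{1\bar1j\bar k}=-\Big(\varphi\varphi'-\frac{\varphi^2}{x}\Big)\delta_{jk},\\
R_{i\bar jk\bar l}=-(x+\varphi)(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}).
\end{gather*}
The components not obtained from these by symmetry vanish, by invariance under $z'\mapsto e^{i\alpha}z'$. To pass to a unitary frame, we divide the three expressions by $\varphi^2$, $x\varphi$ and $x^2$ respectively. With $\theta=nc\,x^{-n-1}$, we find
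\[
\varphi''=2+(n-1)\theta,\qquad \Big(\frac\varphi x\Big)'=1-\theta,\qquad \frac{x+\varphi}{x^2}=1+\frac\theta n .
\]
This is \eqref{T}. As $x$ increases from $a$ to $\infty$, the function $\theta$ decreases from $n(1-a)/a=1-\kappa_d$ to $0$. Thus the metric is Einstein and (1) holds on $\{w\ne0\}$.

\emph{Volume.} At $z'=0$ we have $\det(g_{j\bar k})=x^{n-1}\varphi(x)\sim|t|^{-n-1}$ as $t\to0$. This is true for $d=1$ as well, and (2) follows by $G$-invariance.

\emph{Extension across $w=0$.} Since $\varphi'(a)=1/d$, equation \eqref{tx} shows that $t-d\cdot\log(x-a)$ is analytic in $x$ near $a$. Hence
\[
\sigma:=e^{t/d}=|w|^2(1-|z'|^2)^{-1/d}
\]
is an analytic function of $x$ with a simple zero at $a$. Inverting, we get $x=a+\sigma b(\sigma)$ with $b$ analytic near $0$ and $b(0)>0$. It follows that $P(t)=at+Q(\sigma)$ with $Q'=d\cdot b$. So
\[
dd^cP(t)=-a\,dd^c\log(1-|z'|^2)+dd^cQ(\sigma)
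\]
extends smoothly across $w=0$. At points with $w=0$, the first term is positive in the $z'$-directions and the second is a positive multiple of $i\,dw\wedge d\bar w$. The extension is thus K\"ahler. The Einstein equation and (1) hold along $w=0$ by continuity.
\end{proof}

\section{Branched covers with large collars}\label{sec:covers}

By a \emph{pair} $(M,D)$ we mean a compact complex hyperbolic manifold $M=\Gamma\backslash B$ together with a nonempty smooth totally geodesic divisor $D$, possibly disconnected. The preimage of $D$ in $B$ is a disjoint union of hyperplanes. We say that the pair has \emph{collar at least $R$} if any two of them are at distance at least $2R$.

Let $s$ be a section of $\mathcal O_M(D)$ with divisor $D$. If $\mathcal O_M(D)=L^{\otimes d}$ for a holomorphic line bundle $L$, then
\[
X=\{v\in L;\ v^{\otimes d}=s\}
\]
is a connected projective manifold. The projection $p:X\to M$ is totally branched over $D$ and \'etale elsewhere. We call it a \emph{cyclic cover of degree $d$} of the pair. The following is Theorem~1.2 of \cite{ST22}, combined with Propositions~2.6 and~2.11 there.

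\begin{theorem}[Stover--Toledo]\label{ST}
Let $(\Gamma\backslash B,D)$ be a pair, where $\Gamma$ is a congruence arithmetic lattice of simple type, that is, one defined by a Hermitian form over a CM field. For every $d\ge2$, the pull-back of $\mathcal O(D)$ to some finite \'etale cover of $\Gamma\backslash B$ is the $d$-th power of a holomorphic line bundle.
\end{theorem}

\begin{proposition}\label{collar}
For all $d\ge2$ and $R>0$, there is a pair with collar at least $R$ which admits a cyclic cover of degree $d$.
\end{proposition}

\begin{proof}
Let $\zeta=e^{i\pi/4}$ and $\mathcal O=\mathbb Z[\zeta]$. Denote by $\mu\mapsto\mu^*$ the automorphism of $\mathbb Q(\zeta)$ with $\zeta^*=-\zeta$. It commutes with complex conjugation and sends $\sqrt2$ to $-\sqrt2$. We view $B$ as the set of negative lines of the form
\[
h(v,v)=-\sqrt2\,|v_0|^2+|v_1|^2+\dots+|v_n|^2,
\]
so that $B_0=e_1^\perp$. For an integer $N\ge3$, let
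\[
\Gamma=\{\gamma\in \mathrm U(h)\cap\mathrm{GL}(n+1,\mathcal O);\ \gamma\equiv \mathrm{Id} \bmod N\}.
\]
This is a congruence arithmetic lattice of simple type. It is cocompact because $h^*$ is definite, and torsion free by Minkowski's lemma.

Let $\gamma\in\Gamma$ and $v=\gamma e_1$, so that $v_1\in1+N\mathcal O$. Applying $*$ to $h(v,v)=1$ gives
\[
\sqrt2\,|v_0^*|^2+|v_1^*|^2+\dots+|v_n^*|^2=1 .
\]
If $v_1=1$, this forces $v=e_1$, and $\gamma B_0=B_0$. Otherwise $\mu=(v_1-1)/N$ is a nonzero element of $\mathcal O$ with $|\mu^*|\le2/N$. Its norm $|\mu|^2|\mu^*|^2$ is a positive integer, so $|\mu|\ge N/2$ and
\[
|h(v,e_1)|=|v_1|\ge N^2/2-1>1.
\]
In this case the hyperplanes $\gamma B_0=v^\perp$ and $B_0$ are disjoint, and the hyperbolic cosine of their distance is $|h(v,e_1)|$, see \cite[\S3.3]{Go99}.

For large $N$, distinct $\Gamma$-translates of $B_0$ are therefore at distance at least $2R$. Their union is a closed $\Gamma$-invariant submanifold of $B$, and it descends to a smooth totally geodesic divisor in $\Gamma\backslash B$. Passing to the \'etale cover of Theorem~\ref{ST} does not change this union of hyperplanes.
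\end{proof}

\section{The K\"ahler--Einstein metric of the branched cover}\label{sec:analysis}

Let $(M,D)$ be a pair with collar at least $R$, and let $p:X\to M$ be a cyclic cover of degree $d$. For $y\in X$, we denote by $r(y)$ the complex hyperbolic distance from $p(y)$ to $D$.

\subsection{Three K\"ahler--Einstein metrics}

As $M$ and $D$ are ball quotients, $K_M$ and $K_D$ are ample. The divisor $K_M+D$ is nef: it has positive degree on irreducible curves not contained in $D$, and it restricts to $K_D$ on $D$. Hence
\[
K_X=p^*\Big(\tfrac1d\,K_M+\big(1-\tfrac1d\big)(K_M+D)\Big)
\]
is ample, being the pull-back of the sum of an ample and a nef class by a finite map. By the Aubin--Yau theorem, $X$ carries a K\"ahler--Einstein metric $\omega$.

We compare $\omega$ with two other K\"ahler--Einstein metrics. One is $p^*\omega_B$, on the open set $\{r>0\}$. The other comes from the model, through the following charts. Put $\Omega(\ell)=\Phi^{-1}(B(\ell))$.

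\begin{lemma}\label{charts}
Let $y\in X$ and $\ell>0$.
\begin{enumerate}
\item If $\ell\le r(y)$, there is a local biholomorphism $f:B(\ell)\to X$ with $f(0)=y$ and $f^*p^*\omega_B=\omega_B$.
\item If $r(y)<\ell\le R$, there is a local biholomorphism $f:\Omega(\ell)\to X$ with $r\circ f=r$ and $f^*p^*\omega_B=\Phi^*\omega_B$, such that $y=f(w,0)$ for some $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose a holomorphic locally isometric covering $\pi:B\to M$ with $\pi(0)=p(y)$. It maps $B(\ell)$ into $M\setminus D$, over which $p$ is \'etale. Take for $f$ its lift through $y$.

For (2), choose $\pi$ so that $B_0$ is a component of $\pi^{-1}(D)$ and $p(y)=\pi(\tanh r(y),0)$. By the collar assumption, $B_0$ is the only component which meets $B(\ell)$, and it is the nearest one to every point of $B(\ell)$. Trivialize $(\pi\circ\Phi)^*L$ on the convex domain $\Omega(\ell)$. The pull-back of $s$ is then $w^d$ times a unit, so it has $d$ holomorphic $d$-th roots, each equal to $w$ times a unit. These roots are lifts of $\pi\circ\Phi$ to $X$, and one of them passes through $y$. They are local biholomorphisms, because $(v,z')$ are local coordinates on $X$ along $p^{-1}(D)$.
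\end{proof}

By (2) and Proposition~\ref{model}, the form $dd^cP(\log\tanh^2r)$ extends across $p^{-1}(D)$ to a K\"ahler--Einstein metric $\eta$ on $\{r<R\}\subset X$. It satisfies $f^*\eta=\omega_d$ in each chart of type (2), and $\eta^n=V(r)\,p^*\omega_B^n$ where $r>0$.

\subsection{Comparison of volume forms}

If $\omega'$ and $\omega''$ are K\"ahler--Einstein metrics on the same manifold, then \eqref{KE} gives
\begin{equation}\label{potential}
\omega'=\omega''+dd^cu,\qquad\text{where}\quad u=\frac1{n+1}\log\frac{(\omega')^n}{(\omega'')^n}.
\end{equation}
At a local maximum of $u$ we have $\omega'\le\omega''$, and at a local minimum $\omega'\ge\omega''$. Taking determinants, we obtain the following.

\begin{lemma}\label{max}
The ratio of the volume forms of two K\"ahler--Einstein metrics is at most $1$ at any local maximum, and at least $1$ at any local minimum.
\end{lemma}

Three applications of this lemma give the main estimate.

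\begin{proposition}\label{volume}
On $\{r>0\}$ we have
\begin{equation}\label{far}
1\le\frac{\omega^n}{p^*\omega_B^n}\le(\coth r)^{2n}.
\end{equation}
For $0<\ell<R$, we have on $\{r\le\ell\}$
\begin{equation}\label{near}
\Big|\log\frac{\omega^n}{\eta^n}\Big|\le\delta(\ell):=2n\log\coth\ell+|\log V(\ell)|.
\end{equation}
The function $\delta$ depends only on $n$ and $d$, and $\delta(\ell)\to0$ as $\ell\to\infty$.
\end{proposition}

\begin{proof}
The form $p^*\omega_B^n$ vanishes along $p^{-1}(D)$, so the ratio in \eqref{far} tends to $+\infty$ there. It therefore attains its minimum on $\{r>0\}$, and Lemma~\ref{max} gives the lower bound.

Next let $r(y)>0$, and let $f:B(r(y))\to X$ be as in Lemma~\ref{charts}(1). For $0<\rho<\tanh r(y)$, let $\omega_{B,\rho}$ be the pull-back of $\omega_B$ by $z\mapsto z/\rho$, defined on $\{|z|<\rho\}$. The ratio $f^*\omega^n/\omega_{B,\rho}^n$ tends to $0$ as $|z|\to\rho$. So it attains its maximum, which is at most $1$ by Lemma~\ref{max}. At the origin this reads $f^*\omega^n\le\rho^{-2n}\omega_B^n$. Letting $\rho\to\tanh r(y)$ gives the upper bound.

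Finally, the function $\log(\omega^n/\eta^n)$ is smooth on $\{r<R\}$, including along $p^{-1}(D)$. On $\{r=\ell\}$ it equals $\log(\omega^n/p^*\omega_B^n)-\log V(\ell)$, so its absolute value there is at most $\delta(\ell)$ by \eqref{far}. By Lemma~\ref{max}, it has neither a positive maximum nor a negative minimum in $\{r<\ell\}$. Since $\{r\le\ell\}$ is compact, \eqref{near} follows. The last assertion is Proposition~\ref{model}(2).
\end{proof}

\subsection{From volume forms to curvature}

We use the following general interior estimate for elliptic equations, see also the formulation in the introduction of \cite{Fa25}.

\begin{theorem}[Savin \cite{Sa07}]\label{savin}
Let $F(A,u,z)$ be a function of a real symmetric $m\times m$ matrix $A$, a real number $u$ and a point $z$ of the closed unit ball of $\mathbb R^m$. Assume that $F$ is nondecreasing in $A$, that $F(0,0,z)=0$, and that $F$ is smooth and uniformly elliptic near $\{A=0,\ u=0\}$. Given $\alpha\in(0,1)$, there are $\varepsilon_0,C>0$ such that every $C^2$ solution of $F(D^2u,u,z)=0$ on the unit ball with $|u|\le\varepsilon_0$ has $C^{2,\alpha}$ norm at most $C$ on the ball of radius $\frac12$.
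\end{theorem}

\begin{lemma}\label{regularity}
Let $\omega_\infty$ and $\omega_\nu$, $\nu\in\mathbb N$, be K\"ahler--Einstein metrics on an open set $U\subset\C^n$. If $\omega_\nu^n/\omega_\infty^n\to1$ uniformly, then $\omega_\nu\to\omega_\infty$ smoothly on compact subsets of $U$.
\end{lemma}

\begin{proof}
Let $g$ be the matrix of $\omega_\infty$. By \eqref{potential}, we have $\omega_\nu=\omega_\infty+dd^cu_\nu$, where $u_\nu\to0$ uniformly and $u_\nu$ solves
\[
\frac{\det_+(g_{j\bar k}+u_{j\bar k})}{\det(g_{j\bar k})}-e^{(n+1)u}=0 .
\]
Here $\det_+$ is the determinant on positive definite matrices and is zero on the others. On any ball with closure in $U$, this equation satisfies the hypotheses of Theorem~\ref{savin}. So $(u_\nu)$ is bounded in $C^{2,\alpha}_{\rm loc}$. As the determinants of the $\omega_\nu$ are locally bounded below, differentiating the equation gives locally uniformly elliptic linear equations with coefficients bounded in $C^{\alpha}_{\rm loc}$. The Schauder estimates then bound all derivatives of $u_\nu$ on compact sets, and $u_\nu\to0$ smoothly by the Arzel\`a--Ascoli theorem.
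\end{proof}

\begin{theorem}\label{curvature}
Given $n,d\ge2$ and $\varepsilon>0$, there is $R>0$ with the following property. Let $X$ be a cyclic cover of degree $d$ of an $n$-dimensional pair with collar at least $R$. Then at every $y\in X$, there is a unitary frame in which the curvature tensor of the K\"ahler--Einstein metric is within $\varepsilon$ of $T_{\theta(r(y))}$.
\end{theorem}

\begin{proof}
Otherwise there are covers $(X_\nu,\omega_\nu)$ of pairs with collars at least $R_\nu\to\infty$, and points $y_\nu\in X_\nu$ at which the conclusion fails. After passing to a subsequence, one of two cases occurs.

\emph{Case 1. $r(y_\nu)\to\infty$.}
Take charts $f_\nu:B(1)\to X_\nu$ with $f_\nu(0)=y_\nu$, as in Lemma~\ref{charts}(1). Since $r\circ f_\nu\ge r(y_\nu)-1$, estimate \eqref{far} shows that $f_\nu^*\omega_\nu^n/\omega_B^n\to1$ uniformly. By Lemma~\ref{regularity}, the curvature tensor at $y_\nu$ tends to $T_0$. So does $T_{\theta(r(y_\nu))}$, a contradiction.

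\emph{Case 2. $r(y_\nu)\le\ell$ for a fixed $\ell$.}
Take charts $f_\nu:\Omega(\ell+1)\to X_\nu$ with $f_\nu(w_\nu,0)=y_\nu$, as in Lemma~\ref{charts}(2). For large $\nu$ their images lie in $\{r\le R_\nu/2\}$, so \eqref{near} gives
\[
\big|\log(f_\nu^*\omega_\nu^n/\omega_d^n)\big|\le\delta(R_\nu/2)\to0 .
\]
By Lemma~\ref{regularity}, $f_\nu^*\omega_\nu\to\omega_d$ smoothly on compact sets. The points $(w_\nu,0)$ stay in a compact subset of $\Omega(\ell+1)$, because $|w_\nu|^d=\tanh r(y_\nu)\le\tanh\ell$. Proposition~\ref{model}(1) now yields a contradiction.
\end{proof}

\begin{remark}
Savin's theorem can be traded for the classical tools used in \cite{GH25}. The Chern--Lu inequality, as in the proof of Yau's Schwarz lemma \cite{Y78}, bounds the trace with respect to $\omega$ of the pull-back of a negatively curved K\"ahler metric at any local maximum. Applied to $p$, it gives $p^*\omega_B\le C\omega$ on $X$. Hence $\eta\le C_\ell\,\omega$ on $\{r=\ell\}$, and a second application, now to $\eta$, gives $\eta\le C'_\ell\,\omega$ on $\{r\le\ell\}$. These constants do not depend on $X$. Together with Proposition~\ref{volume}, they make the metrics $f_\nu^*\omega_\nu$ uniformly equivalent to $\omega_B$ in Case~1 and to $\omega_d$ in Case~2. The $C^{2,\alpha}$ bound then follows from the Evans--Krylov theorem.
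\end{remark}

\begin{proof}[Proof of the main theorem]
Fix $d\ge2$. By Proposition~\ref{collar}, there are cyclic covers $X$ of degree $d$ of pairs with collar at least $R$, for every $R$. The function $\theta(r)$ on $X$ attains its maximum $1-\kappa_d$ along $p^{-1}(D)$. By Theorem~\ref{curvature} and \eqref{range}, the sectional curvature $K$ of $(X,\omega)$ therefore satisfies
\begin{equation}\label{limits}
\max K\to-\kappa_d,\qquad \min K\to-2(n+1)+2(n-1)\kappa_d
\end{equation}
as $R\to\infty$. Since $0<\kappa_d<1$, we have $-1<\max K<0$ for large $R$. In particular, $\omega$ has negative sectional curvature.

Suppose that the universal cover of such an $X$ were biholomorphic to $B$. Being invariant under $\mathrm{Aut}(B)$, the metric $\omega_B$ would descend to a K\"ahler--Einstein metric on $X$. By Lemma~\ref{max} and \eqref{potential}, this metric would equal $\omega$. Then $K\le-1$ everywhere, a contradiction.
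\end{proof}

\emph{Range of the curvature.}
Rescale the metric so that its Einstein constant is $-1$. This divides $K$ by $2(n+1)$. As $\kappa_d\to0$ when $d\to\infty$, taking first $d$ and then $R$ large in \eqref{limits} gives, for any $\varepsilon>0$, examples with $\min K\in[-1,-1+\varepsilon]$ and $\max K\in[-\varepsilon,0)$.

\emph{Infinitely many universal covers.}
The numbers $\kappa_d$ are strictly decreasing. By \eqref{limits}, we can choose one example for each $d\ge2$ so that the values of $\max K$ are pairwise distinct. A complex manifold carries at most one complete K\"ahler--Einstein metric with our normalization \cite{Y78,CY80}, so a biholomorphism between two of the universal covers would be an isometry. Hence no two of them are biholomorphic.

\emph{Negativity in the sense of Siu.}
A K\"ahler curvature tensor $T$ is very strongly negative \cite{Siu80} if the Hermitian form $q_T(\xi)=\sum T_{i\bar jk\bar l}\,\xi^{i\bar j}\,\overline{\xi^{l\bar k}}$ on $n\times n$ matrices is negative definite. We have $q_{T_0}(\xi)=-|\mathrm{tr}\,\xi|^2-|\xi|^2$. The form $q_{T_1}$ is a positive combination of the same expressions for the two diagonal blocks of $\xi$, so it is nonpositive. Thus $q_{T_{\theta(r)}}(\xi)\le-\kappa_d|\xi|^2$ for all $r$. By Theorem~\ref{curvature}, the curvature tensor of $\omega$ is very strongly negative once $R$ is large.

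\end{document}
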